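# Optimal bounds on $\gamma$ from CP-averaged $B\to\pi K$ rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Neubert–Rosner bound on the weak phase $\gamma$ needs only CP-averaged rates, but it contains a rescattering amplitude whose size must be assumed or limited separately. We remove this amplitude exactly in the SU(3) limit, using one ratio of CP-averaged $b\to d$ rates. The new inequality holds for arbitrary strong phases, rescattering and annihilation, applies to charged and neutral decays, and is the strongest possible for its inputs. Rescattering survives only in terms that are both doubly Cabibbo suppressed and SU(3) violating. We also find the optimal bound when $B^+\to K^+\bar K^0$ is the only additional mode. For inputs close to present data, the limit on $\gamma$ from the charged modes rises from about $60^\circ$ to $64^\circ$–$66^\circ$. The same method gives a closed equation for $\gamma$ and a linear sum rule that tests the electroweak penguin amplitude.

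## 1. INTRODUCTION

The angle $\gamma=\arg(V_{ub}^*)$ of the unitarity triangle is now known to about $3^\circ$ from tree-level $B\to DK$ decays. The penguin-dominated decays $B\to\pi K$ give independent access to it, and the comparison probes new isospin-violating interactions. Such a test requires control of the hadronic amplitudes.

Neubert and Rosner showed that CP-averaged rates already constrain $\gamma$ [1]. In the form given by Neubert [2,3], the ratio $R=2\Gamma(B^\pm\to\pi^0K^\pm)/\Gamma(B^\pm\to\pi^\pm K^0)$ obeys

$$R\le(1+\varepsilon|\delta-\cos\gamma|)^2+\varepsilon^2\sin^2\gamma+2\varepsilon|\varepsilon_a|\sin^2\gamma \tag{1}$$

to first order in the rescattering parameter $\varepsilon_a$. Here $\varepsilon\approx0.2$ is the tree-to-penguin ratio and $\delta\approx0.64$ describes electroweak penguins. In [3], $R$, $\varepsilon$ and $\delta$ are called $R_*^{-1}$, $\bar\varepsilon_{3/2}$ and $\delta_{\rm EW}$, and $|\varepsilon_a|\le0.1$ is assumed. The limits on $|\varepsilon_a|$ from $B^+\to K^+\bar K^0$ [2,4,5] still allow values of about this size. The bound for neutral decays [6] has a similar unknown, which includes the color-suppressed tree amplitude.

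These unknowns can be eliminated with CP-violating observables. One may use the direct asymmetries of $B^+\to\pi^+K^0$ and $K^+\bar K^0$ [2,7], or amplitude triangles built separately for $B$ and $\bar B$ decays [5,8,9]. One may also use the time-dependent asymmetry in $B^0\to\pi^0K_S$ [6,10]. Recent global fits likewise include CP asymmetries [11]. The work closest to ours is that of Gronau and Pirjol [5,8], who identified the two sets of decay modes used below. To our knowledge, rescattering has not been eliminated from a bound that uses CP-averaged rates alone.

Our main result, inequality (13), does this and is optimal. Inequality (17) is the optimal bound for the four rates used in [2]. We do not reduce the SU(3)-breaking uncertainties in $\varepsilon$ and $\delta$. Section 3.3 shows that flavor symmetry alone cannot remove all first-order uncertainty of this kind.

## 2. THEORY OF $B\to\pi K$ DECAYS AND THEIR $b\to d$ PARTNERS

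We work in the Standard Model with $\sin\gamma\neq0$ and, as in [1–3], neglect the operators $Q_7$ and $Q_8$. SU(3) is taken to be exact except in Sections 3.3 and 3.4. The Hamiltonian for $\bar b\to\bar q$ transitions, $q=s,d$, is then [2,12]

$$H^q=\lambda_+^qO_+^q+\lambda_-^qO_-^q+\text{SU(3) triplets},\qquad \lambda_\pm^s\propto e^{i\gamma}\mp\delta . \tag{2}$$

The operators $O_\pm^q$ mediate $\bar b\to\bar q\,\bar u u$ and are symmetric or antisymmetric in the two antiquark flavors.

The general SU(3) amplitudes can be written in terms of the topologies $T,C,A,E,P,PA$ [12]. We include the electroweak penguins in these. The operator $O_+$ contributes with $T=C$ and $A=E$, and $O_-$ with $T=-C$ and $A=-E$. Hence $d\equiv T+C$ is proportional to $\lambda_+$, which is the Neubert–Rosner relation. We fix the overall strong phase by

$$d=t\,n,\qquad n=\delta-e^{i\gamma},\qquad t>0 . \tag{3}$$

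A prime will denote the same hadronic amplitude with $b\to d$ CKM factors. Absorbing signs into the states, $d'=\sqrt2\,{\cal A}(B^+\to\pi^+\pi^0)$. The *charged system*, with $a=P+A$, is

$$\begin{aligned}a&={\cal A}(B^+\to\pi^+K^0),& a+d&=\sqrt2\,{\cal A}(B^+\to\pi^0K^+),\\ a'&={\cal A}(B^+\to K^+\bar K^0),& 2a'+d'&=\sqrt6\,{\cal A}(B^+\to\pi^+\eta_8).\end{aligned} \tag{4}$$

The *neutral system*, with $a=P-C$, is

$$\begin{aligned}a&=\sqrt2\,{\cal A}(B^0\to\pi^0K^0),& a+d&={\cal A}(B^0\to\pi^-K^+),\\ a'&=\sqrt2\,{\cal A}(B_s\to\pi^0\bar K^0),& a'+d'&={\cal A}(B_s\to\pi^+K^-).\end{aligned} \tag{5}$$

In both cases $a=h_u\lambda_u^s+h_c\lambda_c^s$, where $\lambda_p^q=V_{pb}^*V_{pq}$, $\lambda_c^s>0$ and $\arg\lambda_u^s=\gamma$. We assume nothing about the complex numbers $h_u$ and $h_c$.

Separate each amplitude into dispersive and absorptive parts,

$$x=\sum_p\lambda_p\,{\rm Re}\,h_p,\qquad y=\sum_p\lambda_p\,{\rm Im}\,h_p .$$

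The amplitude is $x+iy$ and its CP conjugate is $x^*+iy^*$. We regard $x$ and $y$ as plane vectors, with $z_1\cdot z_2={\rm Re}(z_1^*z_2)$ and $z_1\times z_2={\rm Im}(z_1^*z_2)$. The CP-averaged rate $\Gamma$, with phase space removed, and the direct asymmetry are

$$\Gamma=\|{\cal A}\|^2=|x|^2+|y|^2,\qquad \Gamma A_{\rm CP}=\tfrac12\left(|\bar{\cal A}|^2-|{\cal A}|^2\right)=2\,x\times y . \tag{6}$$

The associated scalar product is $\langle{\cal A}_1,{\cal A}_2\rangle=x_1\cdot x_2+y_1\cdot y_2$. From now on $x$ and $y$ refer to $a$. By (3), $d$ has no absorptive part, so $\langle a,d\rangle=x\cdot d$.

Let $w=|V_{us}/V_{ud}|^2\approx0.0534$. Then $\lambda_u^d=\lambda_u^s/\sqrt w$ and $\lambda_c^d=-\sqrt w\,\lambda_c^s$, where we neglect a relative $O(w^2)$ correction to the second relation. Passing from $b\to s$ to $b\to d$ therefore acts on $x$, $y$ and $d$ by the real-linear map

$$L(z_c+z_ue^{i\gamma})=-\sqrt w\,z_c+z_ue^{i\gamma}/\sqrt w,\qquad z_c,z_u\in\mathbb R . \tag{7}$$

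In particular,

$$d'=-t\,n'/\sqrt w,\qquad n'=e^{i\gamma}+w\delta,\qquad N\equiv|n'|^2 .$$

One direction in the plane plays a special role:

$$g=1+w\delta\cos\gamma+w(\cos\gamma+w\delta)e^{i\gamma},\qquad \hat g=g/|g| .$$

Direct substitution gives

$$\begin{aligned}Lg&=i\sqrt w\,\sin\gamma\;n',\qquad g\times n=-N\sin\gamma,\\ g\cdot n&=k\equiv(1+w)\left[(1-w)\delta-(1-w\delta^2)\cos\gamma\right].\end{aligned} \tag{8}$$

Thus $g$ spans the line that $L$ maps onto the line orthogonal to $d'$.

We use three ratios,

$$R=\frac{\|a+d\|^2}{\|a\|^2},\qquad \varepsilon^2=\frac{t^2}{\|a\|^2}=\frac{2w\,\Gamma(\pi^+\pi^0)}{N\|a\|^2},\qquad \sigma=\frac{\langle a',d'\rangle}{|d'|^2}. \tag{9}$$

The first two are the usual ones, with the small electroweak correction $N$ kept. The third is also fixed by CP-averaged rates. Squaring (4) and (5) gives, for the two systems,

$$\begin{aligned}\sigma_c&=\frac{3\Gamma(\pi^+\eta_8)-2\Gamma(K^+\bar K^0)-\Gamma(\pi^+\pi^0)}{4\Gamma(\pi^+\pi^0)},\\[4pt] \sigma_n&=\frac{\Gamma(B_s\to\pi^+K^-)-2\Gamma(B_s\to\pi^0\bar K^0)-2\Gamma(\pi^+\pi^0)}{4\Gamma(\pi^+\pi^0)}.\end{aligned} \tag{10}$$

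The $B_s$ modes can be traded for measured $B^0$ modes. Let $e=E+PA={\cal A}(B_s\to\pi^+\pi^-)$, so that $e'={\cal A}(B^0\to K^+K^-)$. Then $\sqrt2\,{\cal A}(B^0\to\pi^0\pi^0)=a'+e'$ and ${\cal A}(B^0\to\pi^+\pi^-)=a'+d'+e'$. Define $\sigma_{\pi\pi}$ by using these two rates in place of the $B_s$ rates in (10). Since $\sigma_{\pi\pi}-\sigma_n=\langle e',d'\rangle/|d'|^2$, the Cauchy–Schwarz inequality gives

$$|\sigma_n-\sigma_{\pi\pi}|\le\left[\frac{\Gamma(B^0\to K^+K^-)}{2\Gamma(\pi^+\pi^0)}\right]^{1/2}. \tag{11}$$

## 3. OPTIMAL BOUNDS ON $\gamma$

### 3.1. A bound free of rescattering

For either system, define

$$u=\tfrac12\left(R-1-\varepsilon^2|n|^2\right),\qquad Z=1-2\sigma u+\sigma^2\varepsilon^2|n|^2,\qquad X=\frac{u-\sigma\varepsilon^2|n|^2}{\varepsilon\sqrt Z}, \tag{12}$$

where $|n|^2=1-2\delta\cos\gamma+\delta^2$. We take $Z>0$; in practice $Z\approx1$. Our main result is that **SU(3) amplitudes reproducing given values of $R$, $\varepsilon$ and $\sigma$ exist if and only if**

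$$\boxed{\;|X|\le|f|,\qquad f\equiv\frac{k}{|g|}=\frac{(1+w)\left[(1-w)\delta-(1-w\delta^2)\cos\gamma\right]}{\left|1+w\delta\cos\gamma+w(\cos\gamma+w\delta)e^{i\gamma}\right|}\;} \tag{13}$$

No expansion in $\varepsilon$ or $\varepsilon_a$ is made. At lowest order, (13) is the familiar inequality $|R-1|/2\varepsilon\le|\delta-\cos\gamma|$. All corrections to it are now expressed through measured rates and Standard Model parameters.

To prove necessity, normalize $\|a\|=1$, so that $t=\varepsilon$ and $\langle a,d\rangle=u$. Consider the combination $a_*=a-\sigma d$ of the two physical $\pi K$ amplitudes. It satisfies

$$\|a_*\|^2=Z,\qquad \langle a_*,d\rangle=\varepsilon\sqrt Z\,X .$$

The definition of $\sigma$ says that $L(x-\sigma d)\cdot d'=0$. Since $L$ is invertible, (8) implies

$$x-\sigma d=\xi\,\hat g,\qquad \xi\in\mathbb R . \tag{14}$$

The dispersive part of $a_*$ therefore has a known weak phase, however large the rescattering is. The absorptive part is unknown, but it does not interfere with $d$ in CP-averaged rates. From (14) we have $\langle a_*,d\rangle=\varepsilon\xi f$ and $\|a_*\|^2=\xi^2+|y|^2$. Hence

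$$X=\frac{\xi}{\sqrt Z}\,f,\qquad \xi^2+|y|^2=Z , \tag{15}$$

and (13) follows. For $f\ne0$, equality holds exactly when $y=0$.

To prove sufficiency, suppose that (13) holds. Set $\xi=\sqrt Z\,X/f$, or $\xi=\sqrt Z$ if $f=0$. Choose any $y$ with $|y|^2=Z-\xi^2$, and define $x$ by (14) with $d=\varepsilon n$. Every pair $(x,y)$ corresponds to some $h_u$ and $h_c$, because $\lambda_u^s$ and $\lambda_c^s$ form a real basis of the plane. The resulting amplitude has the prescribed $\sigma$ by (8). It also has $\langle a,d\rangle=u$ and

$$\|a\|^2=Z+2\sigma\left(u-\sigma\varepsilon^2|n|^2\right)+\sigma^2\varepsilon^2|n|^2=1 .$$

It therefore reproduces $R$ and $\varepsilon$, which completes the proof.

Combining the charged and neutral systems gives no further constraint on these ratios. Their amplitudes $a$ differ by $A+C$, whose $\lambda_+$ and $\lambda_-$ coefficients are arbitrary at fixed $T+C$. As in [3], inserting $\delta\propto(\bar\rho^2+\bar\eta^2)^{-1/2}$ turns (13) into a constraint in the $(\bar\rho,\bar\eta)$ plane.

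### 3.2. A bound from one partner rate

Suppose now that $\sigma$ is unknown, and that we have instead $R'=\|a'\|^2/\|a\|^2$. For the charged system this is $\Gamma(K^+\bar K^0)/\Gamma(\pi^+K^0)$, and no $\eta$ mode is needed.

The map (7) preserves areas and satisfies

$$2w\sin^2\gamma\,|Lz|^2=(1+w^2+2w\cos^2\gamma)|z|^2-(1+w)\,{\rm Re}\left[(1+we^{-2i\gamma})z^2\right].$$

Both sides are quadratic forms, so it suffices to check this at $z=1,\ i,\ e^{i\gamma}$ for generic $\gamma$. The form $|Lz|^2$ thus has eigenvalues $1/\mu<1<\mu$, along the directions $e^{i\theta_0}$ and $ie^{i\theta_0}$ respectively, where

$$\mu+\frac1\mu=\frac{1+w^2+2w\cos^2\gamma}{w\sin^2\gamma},\qquad 2\theta_0=\arg\left(1+we^{2i\gamma}\right). \tag{16}$$

Write $ne^{-i\theta_0}=n_1+in_2$. Then amplitudes reproducing $R$, $\varepsilon$ and $R'$ exist if and only if $1/\mu\le R'\le\mu$ and

$$\left|R-1-\varepsilon^2|n|^2\right|\le2\varepsilon\left(|n_1|\cos\theta+|n_2|\sin\theta\right),\qquad \sin^2\theta=\frac{R'-1/\mu}{\mu-1/\mu}, \tag{17}$$

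with $0\le\theta\le\pi/2$.

For the proof, decompose $x$ and $y$ in the same eigenbasis. The conditions $\|a\|^2=1$ and $\|a'\|^2=R'$ are equivalent to

$$x_1^2+y_1^2=\cos^2\theta,\qquad x_2^2+y_2^2=\sin^2\theta .$$

So $x_1$ and $x_2$ range independently over $[-\cos\theta,\cos\theta]$ and $[-\sin\theta,\sin\theta]$. The quantity $u=\varepsilon(x_1n_1+x_2n_2)$ then fills exactly the interval (17).

Related constructions limit the CP asymmetries in $B^0\to\pi^0K_S$ and similar modes [13]. The condition $R'\ge1/\mu$ is a lower bound on $b\to d$ penguin rates of the type found in [14]. We do not use it to constrain $\gamma$, because its SU(3)-breaking corrections are unsuppressed.

The gain over (1) has a simple origin. The measured $R'$ lies close to $1/\mu$, and it allows a large $|\varepsilon_a|$ only with the sign that does not weaken the lower limit on $\gamma$. A limit on $|\varepsilon_a|$ alone loses this information.

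### 3.3. SU(3) breaking

Without any flavor symmetry, define $d$ as the difference of the two physical $\pi K$ amplitudes. It has dispersive part $t(\delta-e^{i\gamma})$ and absorptive part $t\nu$, with $\delta$ and $\nu$ real. In the notation of [2], $\delta+i\nu=qe^{i\omega}$. The corrections to $t$ and $\delta$ are the factors $R_1$ and $R_2$ of [3].

Write $x=x_c+x_ue^{i\gamma}$ and now *define* $\sigma$ by (14). Taking the cross product with $g$ gives

$$\sigma=\frac{w(\cos\gamma+w\delta)\,x_c-(1+w\delta\cos\gamma)\,x_u}{Nt}. \tag{18}$$

If $y_*$ is the absorptive part of $a_*$, then $\langle a_*,d\rangle=t(\xi f+\nu\,{\rm Re}\,y_*)$. The Cauchy–Schwarz inequality gives the exact result

$$X^2\le f^2+\nu^2 , \tag{19}$$

where $|n|^2$ is replaced by $|n|^2+\nu^2$ in (12). The SU(3)-breaking parameter $\nu$ enters only quadratically.

The measured $\sigma$ in (9) is the expression (18) evaluated with $b\to d$ matrix elements. Neither of its terms is enhanced by the large penguin amplitude. The ratio $x_u/t$ compares matrix elements with the same CKM factor, and $w|x_c|/t\approx w/\varepsilon\approx0.3$. The two values of $\sigma$ thus differ by $O(\epsilon_{\rm SU(3)})$, the generic size of SU(3) breaking. From (12),

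$$\frac{\partial X}{\partial\sigma}=-\frac{\varepsilon}{\sqrt Z}\left(|n|^2-X^2\right)\le0 . \tag{20}$$

The residual rescattering error in the bound is therefore $O(\varepsilon\,\epsilon_{\rm SU(3)})$, where $\varepsilon$ carries the double Cabibbo suppression. The corresponding error in (1) is $O(\varepsilon_a)$ and persists in the SU(3) limit. Numerically, a shift of $0.1$ in $\sigma$ moves the limit on $\gamma$ by slightly less than $1^\circ$.

First-order SU(3) breaking cannot be avoided altogether by adding more modes. To see this, represent $O_\pm^q$ by the flavor tensors

$$(H_\pm)^{ij}_l=\left(\delta^i_q\delta^j_u\pm\delta^i_u\delta^j_q\right)\delta^u_l .$$

Let $S_1$ and $S_2$ insert the spurion ${\rm diag}(0,0,1)$ on the first or second upper index. Both insertions vanish for $q=d$. For $q=s$,

$$(S_1+S_2)H_\pm=H_\pm,\qquad (S_1-S_2)H_\pm=H_\mp .$$

The spurion also annihilates the $b\to d$ triplets and reproduces the $b\to s$ triplets.

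Each contraction of these tensors with the meson states is an allowed first-order term with a free coefficient. Choose the coefficients proportional to the zeroth-order ones. This multiplies $(\lambda_+^s,\lambda_-^s)$ by an arbitrary real matrix $1+O(\epsilon_{\rm SU(3)})$, and likewise $(\lambda_u^s,\lambda_c^s)$ in the triplets. All $b\to d$ amplitudes are unchanged.

Each pair of CKM factors is a real basis of the plane. These terms can therefore imitate a shift $\Delta\gamma=O(\epsilon_{\rm SU(3)})$ in all $b\to s$ amplitudes and their CP conjugates at once. Reducing this error requires dynamical input, such as QCD factorization [15].

We do not use the isospin-based electroweak-penguin relations proposed in [16]. Once SU(3) is broken, both $O_+$ and $O_-$ contribute to $d$ [2].

### 3.4. Numerical comparison

We evaluate the formulae at illustrative central values close to the 2024 world averages [17]. No fit is involved. The branching ratios, in units of $10^{-6}$, are:

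- $B^+$ decays: $\pi^+K^0$ 23.9, $\pi^0K^+$ 13.2, $\pi^+\pi^0$ 5.31, $K^+\bar K^0$ 1.32, $\pi^+\eta$ 4.02, $\pi^+\eta'$ 2.7.
- $B^0$ decays: $\pi^-K^+$ 20.0, $\pi^0K^0$ 10.1, $\pi^+\pi^-$ 5.37, $\pi^0\pi^0$ 1.55, $K^+K^-$ 0.078.

We take $\tau_{B^+}/\tau_{B^0}=1.076$ and ignore phase-space differences. Following [3], we use $\delta=0.64$ and multiply $\varepsilon$ by $R_1=1.22$.

For the charged system, $R=1.1046$, $R'=0.0552$ and $\varepsilon=0.185$. We hold $\varepsilon$ fixed, since its dependence on $\gamma$ through $N$ is negligible here. Each bound excludes an interval of $|\gamma|$, whose upper end is listed in Table 1. All of them leave a second window below about $30^\circ$, which requires a strong phase larger than $90^\circ$.

**Table 1.** Lower limit on $|\gamma|$ from the charged modes, outside the small-angle window.

| Bound | Rescattering input | Limit |
|---|---|---|
| (1) | $\lvert\varepsilon_a\rvert\le0.1$, assumed in [3] | $59.8^\circ$ |
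| (1) | $\lvert\varepsilon_a\rvert\le0.114$, from $R'$ as in [2] | $59.3^\circ$ |
| (17) | the same $R'$ | $64.1^\circ$ |
| (13) | $\sigma_c=0.194$, identifying $\eta_8$ with $\eta$ | $63.6^\circ$ |
| (13) | $\sigma_c=-0.058$, with $\eta$–$\eta'$ mixing | $65.8^\circ$ |

The second and third rows use identical data. Increasing $R'$ by 50% to allow for SU(3) breaking lowers the third entry to $63.2^\circ$. The last row uses $3\Gamma(\pi^+\eta_8)=\Gamma(\pi^+\eta)+\Gamma(\pi^+\eta')$, which neglects OZI-violating amplitudes. The difference between the last two rows indicates the sensitivity to mixing.

The neutral system has no mixing problem, and (11) gives $-0.47\lesssim\sigma_n\lesssim-0.30$. Its present ratio $R\approx0.99$ is compatible with $X=0$ and gives no significant exclusion. For a hypothetical $R=1.10$, with $\varepsilon=0.194$, the form (1) with a rescattering parameter of $0.1$ would give $58^\circ$. Inequality (13) would give $66^\circ$ at the least favorable $\sigma_n$.

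These numbers compare methods and are not confidence limits. The experimental error on $R$, about $0.04$, shifts all of them by roughly $7^\circ$. An error of $0.09$ in $\delta$ shifts them by roughly $5^\circ$.

## 4. EXTRACTION OF $\gamma$

### 4.1. With theoretical input on the strong phase

Define $\cos\phi_*=\xi/\sqrt Z$. Then (15) becomes

$$X=f\cos\phi_*,\qquad \sin^2\phi_*=|y|^2/Z . \tag{21}$$

In the heavy-quark limit the absorptive part $y$ is $O(\alpha_s,\Lambda/m_b)$ and $\xi$ is positive [15]. Adopting for $\phi_*$ the range of $25^\circ$ used in [3], one obtains $\gamma$ from $0.9\le X/f\le1$. Unlike the corresponding formula in [3], this needs no estimate of $\varepsilon_a$.

### 4.2. With direct CP asymmetries

Let $A_0=A_{\rm CP}(a)$ and $\tilde A=R\,A_{\rm CP}(a+d)-A_0$. With $\|a\|=1$, Eqs. (6) and (14) give

$$2\varepsilon\,n\times y=\tilde A,\qquad 2\xi\,\hat g\times y=A_0-\sigma\tilde A .$$

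For $X\ne0$, the rates fix $\xi=\sqrt Z\,X/f$ at each $\gamma$. The two equations are then linear in $y$ and have the unique solution

$$y=\frac{(\hat g\times y)\,n-(n\times y)\,\hat g}{\hat g\times n}.$$

Inserting this into (15) and using (8), we find

$$\frac{X^2}{f^2}+\frac{1}{4ZN^2\sin^2\gamma}\left|\frac{\tilde A}{\varepsilon}\,g-\frac{k\,(A_0-\sigma\tilde A)}{\sqrt Z\,X}\,n\right|^2=1 . \tag{22}$$

At lowest order this is the sum rule of Gronau and Rosner [18]. Equation (22) extends it to all orders in $\varepsilon$ and to arbitrary rescattering.

Compared with the construction of [5], it needs no charge-separated $b\to d$ rates, no tagging of $B_s$ mesons and no choice of triangle orientations. It can still have more than one root in $\gamma$.

## 5. A TEST FOR NEW PHYSICS

Inequality (13) fails to be an equality because $\xi$ is limited only by $\xi^2\le Z$. The mixing-induced asymmetries $S$ in $B^0\to\pi\pi$ measure $\xi t$ directly, and Belle II has recently measured the one for $\pi^0\pi^0$ [19]. The $\pi\pi$ data have long been used to predict $\pi K$ rates through fitted hadronic parameters [9,10,20]. Equation (14) turns this connection into a linear relation.

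For the $B^0$ decays, define

$$\begin{aligned}\Delta&=\Gamma(\pi^-K^+)-2\Gamma(\pi^0K^0),\\ \Delta'&=\Gamma(\pi^+\pi^-)-2\Gamma(\pi^0\pi^0),\\ \Delta_S&=\Gamma(\pi^+\pi^-)\,S_{\pi^+\pi^-}-2\Gamma(\pi^0\pi^0)\,S_{\pi^0\pi^0},\end{aligned}$$

and let $\alpha'=\pi-\beta-\arg n'$, which is close to the CKM angle $\alpha$. In the SU(3) limit,

$$N\left(\Delta+2\langle e,d\rangle\right)=w|n|^2\Delta'+k\,\frac{\Delta_S-\Delta'\sin2\alpha'}{\sin\gamma\,\cos2\alpha'} . \tag{23}$$

To derive this, apply (14) to the amplitude $a+e$ of the neutral system, whose $b\to d$ partner describes $B^0\to\pi^0\pi^0$. With $\sigma=\sigma_{\pi\pi}$,

$$\Delta+2\langle e,d\rangle=(2\sigma+1)|d|^2+2\xi tf,\qquad \Delta'=(2\sigma+1)|d'|^2 .$$

A $\pi\pi$ amplitude with dispersive and absorptive parts $x'$ and $y'$ has

$$\Gamma S={\rm Im}\left(e^{-2i\beta}\bar{\cal A}{\cal A}^*\right)=-{\rm Im}\left[e^{2i\beta}(x'^2+y'^2)\right].$$

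The two modes have the same $y'$, which cancels in $\Delta_S$. Using $Lg=-iw\sin\gamma\,d'/t$ and $e^{2i\beta}d'^2=|d'|^2e^{-2i\alpha'}$, we obtain

$$\Delta_S=\Delta'\sin2\alpha'+\frac{2\xi tN}{|g|}\sin\gamma\cos2\alpha' .$$

Eliminating $\sigma$ and $\xi t$ gives (23).

The annihilation term is limited by data. The argument of Section 3.2, applied to $e$ and $e'$, gives

$$|\langle e,d\rangle|\le t\,\|e\|\left(|n_1|\cos\theta+|n_2|\sin\theta\right),$$

with $\theta$ determined by $R'=\Gamma(B^0\to K^+K^-)/\Gamma(B_s\to\pi^+\pi^-)$. For a $B_s\to\pi^+\pi^-$ branching ratio of $0.72\times10^{-6}$ and $\gamma\approx66^\circ$, this amounts to at most about $0.05$ in $\delta-\cos\gamma$.

With the CKM angles taken from other processes, (23) tests the Standard Model value of $\delta$ without any assumption on strong phases. SU(3) breaking modifies $\delta$ as in Section 3.3 and also corrects the two terms on the right. These terms are already suppressed, by $w$ and by $k\approx0.2$ respectively.

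## 6. CONCLUSIONS

One ratio of CP-averaged $b\to d$ rates selects a combination of $B\to\pi K$ amplitudes whose dispersive part has a known weak phase. This removes the rescattering parameter from the Neubert–Rosner bound and leads to the optimal inequality (13). Within the approximations of Section 2, all of its hadronic uncertainties vanish in the SU(3) limit. Even without the $\eta$ modes, inequality (17) raises the earlier limit by more than $4^\circ$ using the same data.

The leading theoretical uncertainty is now SU(3) breaking in $\delta$ and $\varepsilon$, and reducing it requires a dynamical calculation. These methods do not match the precision of $B\to DK$ decays. Their use is to test whether penguin-dominated decays give the same phase.
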